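\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newcommand{\C}{\mathbf{C}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\slnh}{\widehat{\mathfrak{sl}}_n}
\newcommand{\vac}[1]{|#1\rangle}
\newcommand{\tu}{\tilde u}
\newcommand{\tPhi}{\tilde\Phi}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\remark}{\medskip\noindent{\bf Remark}\hspace{2mm}}

\title{A short proof of the decomposition of\\ $q$-deformed Fock spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An elementary proof is given of the theorem of Kashiwara, Miwa and Stern
that the level-one $q$-deformed Fock space is the tensor product of an
irreducible $U_q(\slnh)$-module and a bosonic Fock space. It includes their
formula for the commutators of the bosons and their factorization of the
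$q$-wedging operator. The commutators are read off from a single vector, a
$q$-wedge of $n$ geometric series. The decomposition is obtained by an
induction that removes the first factor of a wedge. No character formula,
two point function or ribbon combinatorics is used, and the existence and
uniqueness of the level-one vertex operator are obtained along the way.
\end{abstract}

\section{$q$-wedges and the Fock space}

The $q$-deformed Fock space is due to Hayashi \cite{H} and was studied
further by Misra and Miwa \cite{MM}. Its realization by $q$-wedges comes
from Stern \cite{S} and from Kashiwara, Miwa and Stern \cite{KMS}, whose
decomposition theorem is reproved in Section~2. The present section fixes
the setting. We quote two published facts, both needed merely to state the
theorem: the Hecke algebra action in \S1.1, and the fact that the formulas
in \S1.3 define a representation. The statements of \cite{KMS} that we need
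are proved again.

\subsection{Preliminaries on $U_q(\slnh)$ and the Hecke algebra}

Let $n\ge2$, and let $q$ be a non-zero complex number that is not a root of
unity. If $q$ is a formal parameter, read $\C(q)$ for $\C$ throughout.
Congruences between integers are modulo $n$, and $\delta(\cdot)$ is $1$ or
$0$ according as its argument is true or false.

Write $U'=U'_q(\slnh)$ for the quantum affine algebra with Chevalley
generators $E_i,F_i,K_i^{\pm1}$ ($i\in\Z/n\Z$), and $U=U_q(\slnh)$ for its
extension by the degree operator $d$. Tensor products are formed with
\begin{equation}\label{cop}
\Delta E_i=E_i\otimes K_i+1\otimes E_i,\qquad
\Delta F_i=F_i\otimes1+K_i^{-1}\otimes F_i,
\end{equation}
$\Delta K_i=K_i\otimes K_i$ and $\Delta d=d\otimes1+1\otimes d$.
The $U$-module $V(z)$ has a basis $\{u_k\}_{k\in\Z}$, with
\[
E_iu_k=\delta(k\equiv i+1)\,u_{k-1},\quad
F_iu_k=\delta(k\equiv i)\,u_{k+1},\quad
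K_iu_k=q^{\delta(k\equiv i)-\delta(k\equiv i+1)}u_k,
\]
and $d\,u_{j-an}=a\,u_{j-an}$ for $1\le j\le n$. The operators
\[
z\,u_k=u_{k-n},\qquad y=z^{-1}
\]
commute with $U'$. Their actions on the $r$-th factor of a tensor product
are denoted by $z_r$ and $y_r$.

Put $c_{kl}=1$ if $k\equiv l$ and $c_{kl}=q$ otherwise. An operator $T$ acts
on the right of $V(z)\otimes V(z)$ by
\begin{equation}\label{T}
(u_k\otimes u_l)T=-c_{kl}\,u_l\otimes u_k+(1-q^2)\times
\begin{cases}
\displaystyle\sum_{0<bn\le k-l}u_{k-bn}\otimes u_{l+bn}&(k\ge l),\\[5mm]
\displaystyle-\sum_{0\le bn<l-k}u_{k+bn}\otimes u_{l-bn}&(k<l).
\end{cases}
\end{equation}
This is the Hecke operator of \cite{GRV}, normalized as in
\cite[\S1.2]{KMS}, with its divided differences written out. Let $T_i$ be
$T$ acting in the factors $i$ and $i+1$. We quote the following from
\cite{GRV}: {\em the $T_i$ satisfy the braid relations and
$(T_i+1)(T_i-q^2)=0$, and $T$ commutes with $U$ and with all symmetric
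Laurent polynomials in $z_1,z_2$.}

\subsection{Normal ordering of $q$-wedges}

The $q$-wedge space $\bigwedge^NV(z)$ is the quotient of $V(z)^{\otimes N}$
by $\sum_i\Ker(T_i+1)$. The class of a pure tensor is written
$u_{k_1}\wedge\cdots\wedge u_{k_N}$, and is called {\em normally ordered} if
$k_1>\cdots>k_N$.

Call a pair $(k',l')$ {\em inner} to $(k,l)$ if $k'+l'=k+l$ and both $k'$
and $l'$ lie strictly between $k$ and $l$. For $k>l$, formula (\ref{T}) has
the shape
\begin{equation}\label{tri}
(u_k\otimes u_l)T=c\,u_l\otimes u_k+(\text{inner terms}),
\qquad c\in\{-q,-q^2\}.
\end{equation}
Since $(u_k\otimes u_l)(T-q^2)$ lies in $\Ker(T+1)$, it follows that
$u_l\wedge u_k$ is a multiple of $u_k\wedge u_l$ plus inner terms. If
$k-l<n$, then $c=-q$ and there are no inner terms. Also
$(u_k\otimes u_k)T=-u_k\otimes u_k$. Hence
\begin{equation}\label{short}
u_k\wedge u_k=0,\qquad\qquad
u_l\wedge u_k=-q\,u_k\wedge u_l\quad(0<k-l<n).
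\end{equation}
These are the only relations with which we shall compute.

\begin{prop}\label{basis}
The normally ordered wedges are a basis of $\bigwedge^NV(z)$. The expansion
of a wedge in this basis preserves the sum of the indices, and involves only
indices between the smallest and the largest of the original ones.
\end{prop}

\begin{proof}
Let the norm of a pure tensor be the sum of the squares of its indices.
Passing to an inner pair lowers the norm. Induction on the norm, and then on
the number of pairs $r<s$ with $k_r<k_s$, therefore gives an expansion of the
required kind.

For independence, let $A=\sum_{\sigma\in S_N}T_\sigma$, where $T_\sigma$ is
the product of the $T_i$ along a reduced word for $\sigma$. Each $T_i+1$ is a
left factor of $A$, so $A$ kills $\sum_i\Ker(T_i+1)$. Let $v$ be a pure
tensor with strictly decreasing indices. A reduced word applied to $v$
exchanges only decreasing pairs, and by (\ref{T}) no $T_i$ raises the norm.
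So (\ref{tri}) shows that $vA$ equals $v$, plus multiples of the other
permutations of $v$, plus tensors of smaller norm. The vectors $vA$ are
therefore linearly independent.
\end{proof}

\subsection{The semi-infinite limit}

For $m\in\Z$, the Fock space $\F_{(m)}$ is the inductive limit of the spaces
$\bigwedge^NV(z)$ under the maps $\omega\mapsto\omega\wedge u_{m-N}$. It is
spanned by the wedges $u_{k_1}\wedge u_{k_2}\wedge\cdots$ with $k_r=m-r+1$
for large $r$, and it contains the vacuum
\[
\vac m=u_m\wedge u_{m-1}\wedge u_{m-2}\wedge\cdots.
\]
Any such wedge can be written as
$u_{k_1}\wedge\cdots\wedge u_{k_N}\wedge\vac{m-N}$ with all $k_r>m-N$, by
taking $N$ large. So Proposition \ref{basis} shows that the normally ordered
wedges are a basis of $\F_{(m)}$.

The {\em size} of a wedge is $\sum_r\bigl(k_r-(m-r+1)\bigr)$. This defines a
grading $\F_{(m)}=\bigoplus_p\F_{(m)}^p$. From the basis we see that
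$\F_{(m)}^p=0$ for $p<0$ and $\F_{(m)}^0=\C\vac m$. In particular,
\begin{equation}\label{sea}
u_k\wedge\vac m=0\qquad(k\le m).
\end{equation}
We also see that a normally ordered wedge of size $p>0$ begins with some
$u_k$ for which $m<k\le m+p$.

\begin{lemma}\label{van}
If $v\in\F_{(m-N)}^p$ with $p\ne0$ and $p\le N$, then
$u_m\wedge\cdots\wedge u_{m-N+1}\wedge v=0$.
\end{lemma}

\begin{proof}
We may assume that $p>0$ and that $v$ begins with $u_k$, where $m-N<k\le m$.
Then $u_m\wedge\cdots\wedge u_{m-N+1}\wedge u_k$ has $N+1$ indices in an
interval of $N$ integers. It vanishes by Proposition \ref{basis}.
\end{proof}

The next lemma is a variant of one in \cite[\S2.1]{KMS}.

\begin{lemma}\label{schur}
Let $C$ be an operator on $\bigoplus_m\F_{(m)}$ that preserves each
$\F_{(m)}$ and changes size by $e$. Suppose that there are scalars $c_k$ with
$C(u_k\wedge v)=c_k\,u_k\wedge Cv$ for all $k$ and $v$. If $e\ne0$, then
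$C=0$. If $e=0$ and all $c_k=1$, then $C$ is a scalar.
\end{lemma}

\begin{proof}
Every wedge ends in a vacuum, so $C$ is determined by its values on the
vacua. The vector $C\vac m$ is a multiple of
$u_m\wedge\cdots\wedge u_{m-N+1}\wedge C\vac{m-N}$. If $e\ne0$, this is zero
for large $N$ by Lemma \ref{van}. In the second case each $\vac m$ is an
eigenvector, and $\vac m=u_m\wedge\vac{m-1}$ shows that the eigenvalue does
not depend on $m$.
\end{proof}

The generators of $U$ act on $u\wedge v$ through the coproduct, and on the
vacua by $d\vac0=0$ and
\[
E_i\vac m=0,\qquad
F_i\vac m=\delta(i\equiv m)\,u_{m+1}\wedge\vac{m-1},\qquad
K_i\vac m=q^{\delta(i\equiv m)}\vac m.
\]
By (\ref{short}) and (\ref{sea}), these rules are consistent with
$\vac m=u_m\wedge\vac{m-1}$. On normally ordered wedges they give, up to
conventions, the formulas of \cite{H,MM}, from which we quote that {\em they
define a representation}. The weight of $\vac m$ is denoted by $\Lambda_m$.
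It is a fundamental weight, apart from its value on $d$. The irreducible
$U$-module of this highest weight is denoted by $V_{\Lambda_m}$, and its
highest weight vector by $v_{\Lambda_m}$.

Give $\F_{(m)}$ the symmetric bilinear form for which the normally ordered
wedges are orthonormal. The following property is well known
(cf.\ \cite{LT}).

\begin{lemma}\label{form}
A vector killed by $E_i$ is orthogonal to $F_i\F_{(m)}$.
\end{lemma}

\begin{proof}
Changing one index of a normally ordered wedge by $1$ gives either zero or a
normally ordered wedge. So the non-zero matrix entries of $E_i$ and $F_i$
connect normally ordered wedges $v=v'\wedge u_k\wedge v''$ and
$\bar v=v'\wedge u_{k+1}\wedge v''$ with $k\equiv i$. If $K_i$ acts on $v'$
by $q^\alpha$ and on $v''$ by $q^\beta$, then
\[
(F_iv,\bar v)=q^{-\alpha},\qquad (v,E_i\bar v)=q^\beta,\qquad
K_iv=q^{\alpha+1+\beta}v.
\]
Thus $E_i$ is the transpose of $q^{-1}F_iK_i$, which has the same image as
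$F_i$.
\end{proof}

\section{Heisenberg algebra and the decomposition theorem}

The main results of \cite{KMS} can be collected as follows.

\begin{thm}\label{main}
\begin{enumerate}
\item[\rm(i)] The sums $B_a=z_1^a+z_2^a+\cdots$ $(a\in\Z\setminus\{0\})$
act on $\F_{(m)}$ and commute with $U'$. They satisfy $[B_a,B_b]=0$ for
$a+b\ne0$, and
\[
[B_a,B_{-a}]=\gamma_a=a\,\frac{1-q^{2na}}{1-q^{2a}}\qquad(a>0).
\]
\item[\rm(ii)] Let $H$ be the Heisenberg algebra with these relations, and
let $\C[H_-]=\C[B_{-1},B_{-2},\ldots]$ be its Fock module, on which $B_a$
acts as $\gamma_a\,\partial/\partial B_{-a}$ for $a>0$. There is an
isomorphism of $U'\otimes H$-modules
\[
\F_{(m)}\simeq V_{\Lambda_m}\otimes\C[H_-],\qquad
\vac m\mapsto v_{\Lambda_m}\otimes1.
\]
\item[\rm(iii)] There is a unique $U$-linear map
$\tPhi^*:V(z)\otimes V_{\Lambda_{m-1}}\to V_{\Lambda_m}$ that sends
$u_m\otimes v_{\Lambda_{m-1}}$ to $v_{\Lambda_m}$. For $j\in\Z$, put
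\begin{gather*}
\Omega_j(w)v=\sum_{b\in\Z}w^{-b}\,u_{j-nb}\wedge v,\qquad
\tPhi^*_j(w)v=\sum_{b\in\Z}w^{-b}\,\tPhi^*(u_{j-nb}\otimes v),\\
\Xi(w)=\exp\Bigl(\sum_{b>0}\frac{B_{-b}w^b}{\gamma_b}\Bigr)
\exp\Bigl(-\sum_{b>0}\frac{B_bw^{-b}}{\gamma_b}\Bigr).
\end{gather*}
Under {\rm(ii)}, the operator $\Omega_j(w)$ from $\F_{(m-1)}$ to $\F_{(m)}$
becomes $\tPhi^*_j(w)\otimes\Xi(w)$.
\end{enumerate}
\end{thm}

In \cite{KMS}, part (ii) is a comparison of characters, part (iii) rests on
the existence and uniqueness theorem of \cite{DJO}, and the value of
$\gamma_a$ is deduced from (iii) and the two point function found in
\cite{DO}. The same route is taken in \cite{KMPY}. Majid \cite{M} computed
$\gamma_1$ and $\gamma_2$ directly from the wedge relations.

Lam \cite{L} gave an elementary proof of the commutation relations in (i).
It uses the description of the $B_a$ by ribbon strips \cite{LLT}, a
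commutativity theorem for ribbon operators, and a Cauchy identity. Cauchy
identities of this kind also have bijective \cite{vL} and Yang--Baxter
\cite{CGKM} proofs. Deng and Xiao \cite{DX} recover (ii) from the Hall
algebra of the cyclic quiver. The proof below stays inside the wedge space.
Its new steps are Lemmas \ref{eigen} and \ref{ode} and the induction in
Proposition \ref{gen}.

\subsection{The operators $B_a$}

Apply the sum $B_a$ term by term to a semi-infinite wedge. A term far enough
out ends in
\[
u_{l+N}\wedge\cdots\wedge u_{l+1}\wedge\bigl(z^au_l\wedge\vac{l-1}\bigr),
\qquad N=n|a|.
\]
The bracket has size $-na$, so the term vanishes by Lemma \ref{van}. Thus the
sum is finite. It respects the wedge relations, because
$z_1^a+\cdots+z_N^a$ commutes with $T_i$ whenever $i<N$. We obtain an
operator on $\F_{(m)}$ that changes size by $-na$ and satisfies
\begin{equation}\label{der}
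B_a(u\wedge v)=z^au\wedge v+u\wedge B_av.
\end{equation}
For $a>0$ it kills $\vac m$, since there are no vectors of negative size.

\begin{prop}\label{comm}
The $B_a$ commute with $U'$. The commutator $[B_a,B_b]$ is zero if
$a+b\ne0$, and $\gamma_a=[B_a,B_{-a}]$ is a scalar independent of $m$.
\end{prop}

\begin{proof}
Since $z$ commutes with $K_i$, so does $B_a$. Then (\ref{cop}) and
(\ref{der}) give
\begin{align*}
[B_a,E_i](u\wedge v)&=u\wedge[B_a,E_i]v,\\
[B_a,F_i](u\wedge v)&=K_i^{-1}u\wedge[B_a,F_i]v,\\
[B_a,B_b](u\wedge v)&=u\wedge[B_a,B_b]v.
\end{align*}
These commutators change size by $-na-1$, $-na+1$ and $-n(a+b)$. The first
two numbers are non-zero because $n\ge2$. Now apply Lemma \ref{schur}.
\end{proof}

\subsection{Wedges of geometric series}

To find $\gamma_a$, we exhibit a common eigenvector of $B_1,B_2,\ldots\,$.
Let $x$ be a formal variable, extend all operations to power series in $x$,
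and put
\[
\tu_k=(1-xy)^{-1}u_k=u_k+x\,u_{k+n}+x^2u_{k+2n}+\cdots.
\]
These series have two properties. First,
\begin{equation}\label{rec}
\tu_k=u_k+x\,\tu_{k+n}.
\end{equation}
Second, they obey the same short relations as the $u_k$:
\begin{equation}\label{tshort}
\tu_k\wedge\tu_k=0,\qquad\qquad
\tu_l\wedge\tu_k=-q\,\tu_k\wedge\tu_l\quad(0<k-l<n).
\end{equation}
Indeed, (\ref{tshort}) is obtained by multiplying (\ref{short}) by
$(1-xy_1)^{-1}(1-xy_2)^{-1}$, which is symmetric and so preserves
$\Ker(T+1)$. For $0\le r\le n$, set
\[
\eta_r=\tu_r\wedge\tu_{r-1}\wedge\cdots\wedge\tu_1\wedge\vac0
\ \in\ \F_{(r)}[[x]].
\]

\begin{lemma}\label{eigen}
For $a>0$ and $0\le r\le n$,
\[
B_a\eta_r=x^a\bigl(1+q^{2a}+\cdots+q^{2a(r-1)}\bigr)\,\eta_r.
\]
\end{lemma}

\begin{proof}
For $r=0$ both sides vanish. Let $1\le r\le n$ and put
$\theta=q^{2(r-1)}x$. We move the factor $z\tu_r=\tu_{r-n}$ to the right by
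(\ref{tshort}), replace it there by $x\tu_r$ using (\ref{rec}) and
(\ref{sea}), and move it back:
\begin{align*}
z\tu_r\wedge\eta_{r-1}
&=(-q)^{r-1}\,\tu_{r-1}\wedge\cdots\wedge\tu_1\wedge\tu_{r-n}\wedge\vac0\\
&=(-q)^{r-1}x\,\tu_{r-1}\wedge\cdots\wedge\tu_1\wedge\tu_r\wedge\vac0
\ =\ \theta\,\tu_r\wedge\eta_{r-1}.
\end{align*}
The moves are allowed because $r-n\le0$, and because for $1\le j<r$ both
$j-(r-n)$ and $r-j$ lie strictly between $0$ and $n$.

By induction, $\eta_{r-1}$ is an eigenvector of $B_1$. So (\ref{der}) shows
that the $\C[[x]]$-module $\{u\in V(z)[[x]]: u\wedge\eta_{r-1}=0\}$ is stable
under $z$. It contains $(z-\theta)\tu_r$, and hence $(z^a-\theta^a)\tu_r$.
Therefore
\begin{equation}\label{power}
z^a\tu_r\wedge\eta_{r-1}=\theta^a\eta_r,
\end{equation}
and $B_a\eta_r=\theta^a\eta_r+\tu_r\wedge B_a\eta_{r-1}$. This completes the
induction.
\end{proof}

The creation operators act on the last of these vectors by differentiation.
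Put $B(x)=\sum_{b>0}x^bB_{-b}$ and $D=x\,\partial/\partial x$.

\begin{lemma}\label{ode}
$B(x)\eta_n=D\eta_n$.
\end{lemma}

\begin{proof}
On each factor of a wedge, $B(x)$ acts as $xy/(1-xy)$. This operator sends
$\tu_k$ to $D\tu_k$ and $u_k$ to $x\tu_{k+n}$. Hence
\[
B(x)\eta_n-D\eta_n=x\sum_{k\le0}W_k\wedge\tu_{k+n}\wedge\vac{k-1},
\]
where $W_0=\tu_n\wedge\cdots\wedge\tu_1$ and $W_{k-1}=W_k\wedge u_k$.

Suppose that $W_k=\tu_n\wedge\cdots\wedge\tu_{k+1}$, as is the case for
$k=0$. In $W_k\wedge\tu_{k+n}$, the relations (\ref{tshort}) carry the last
factor to the left until it meets the other $\tu_{k+n}$. So
$W_k\wedge\tu_{k+n}=0$. By (\ref{rec}) it follows that
$W_{k-1}=W_k\wedge\tu_k$. By descending induction on $k$, every term of the
sum vanishes.
\end{proof}

\begin{prop}\label{gamma}
For $a>0$ we have $\gamma_a=a\,(1+q^{2a}+\cdots+q^{2a(n-1)})$.
\end{prop}

\begin{proof}
Write $B_a\eta_n=\kappa x^a\eta_n$, with $\kappa$ as in Lemma \ref{eigen}.
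By Proposition \ref{comm}, $[B_a,B(x)]=\gamma_ax^a$. So Lemma \ref{ode} gives
\[
\gamma_ax^a\eta_n=B_aD\eta_n-B(x)B_a\eta_n
=D(\kappa x^a\eta_n)-\kappa x^aD\eta_n=a\kappa\,x^a\eta_n.
\]
The constant term of $\eta_n$ is $\vac n\ne0$, so $\gamma_a=a\kappa$.
\end{proof}

This proves part (i) of Theorem \ref{main}. Since $q$ is not a root of unity,
all the $\gamma_a$ are non-zero.

\remark
Moving a factor out and back is how $\gamma_1$ is found in
\cite[\S2.1]{KMS}. Replacing $u_k$ by $\tu_k$ makes that one calculation
serve for every $a$. Lemma \ref{ode} identifies $\eta_n$ with
$\exp(\sum_{b>0}x^bB_{-b}/b)\vac n$, which is the generating series for
horizontal ribbon strips in \cite{LLT,L}.

\subsection{Decomposition of $\F_{(m)}$}

The next step takes the place of the character formula. By (\ref{cop}) and
(\ref{der}), a lowering operator can be transferred across the first wedge
sign:
\begin{align}
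u\wedge F_iv&=F_i(K_iu\wedge v)-F_iK_iu\wedge v,\label{moveF}\\
u\wedge B_{-b}v&=B_{-b}(u\wedge v)-y^bu\wedge v.\label{moveB}
\end{align}

\begin{prop}\label{gen}
The space $\F_{(m)}$ is generated from $\vac m$ by the $F_i$ and the $B_{-b}$
with $b>0$.
\end{prop}

\begin{proof}
We use induction on the size $p$, for all $m$ at once. The case $p=0$ is
clear. For $p>0$, let
\[
J=\sum_iF_i\,\F_{(m)}^{p-1}+\sum_{0<nb<p}B_{-b}\,\F_{(m)}^{p-nb},
\qquad \xi=u_{m+p}\wedge\vac{m-1}.
\]
By induction, $J$ lies in the subspace generated from $\vac m$.

A normally ordered wedge of size $p$ has the form $u_k\wedge v$ with $k>m$,
so $v$ has size less than $p$. By induction, $v$ is a combination of words in
the $F_i$ and the $B_{-b}$ applied to $\vac{m-1}$, and only letters $B_{-b}$
with $nb<p$ can occur. Modulo $J$, formulas (\ref{moveF}) and (\ref{moveB})
transfer the letters one at a time to the first factor. What remains is a
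multiple of $\xi$. Hence
\[
\F_{(m)}^p=J+\C\,\xi.
\]

If $p\not\equiv0$, take $i\equiv m+p-1$. Then $F_i\vac{m-1}=0$, so
$\xi=F_i(u_{m+p-1}\wedge\vac{m-1})$ lies in $J$, and we are done.

If $p=na$, then $B_a$ kills $J$. Indeed, it commutes with the $F_i$ and with
the $B_{-b}$ for $b<a$, and it kills every vector of size less than $p$. But
$B_aB_{-a}\vac m=\gamma_a\vac m\ne0$, so $B_{-a}\vac m\notin J$. As $J$ has
codimension at most one, $\F_{(m)}^p=J+\C\,B_{-a}\vac m$.
\end{proof}

Let $L=U'\vac m$. It is spanned by the words in the $F_i$ applied to
$\vac m$, and it is stable under $d$.

\begin{prop}\label{dec}
The $U'$-module $L$ is irreducible, so that $L\simeq V_{\Lambda_m}$. The map
$v\otimes f\mapsto fv$ is an isomorphism $L\otimes\C[H_-]\to\F_{(m)}$ of
$U'\otimes H$-modules.
\end{prop}

\begin{proof}
Put $P=\C[H_-]\vac m$ and $M=\sum_iF_i\F_{(m)}$. Propositions \ref{comm} and
\ref{gen} show that $\F_{(m)}=P+M$ and that all the $E_i$ kill $P$. By Lemma
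\ref{form}, $P$ is orthogonal to $M$. A vector of $M$ killed by all the $E_i$
is therefore orthogonal both to $M$ and to $P$, and so it is zero.

A non-zero submodule of $L$ contains a non-zero vector killed by all the
$E_i$, because the $E_i$ lower size. Since $L\subset\C\vac m+M$, this vector
is a multiple of $\vac m$. Thus $L$ is irreducible.

The $B_a$ with $a>0$ kill $L$, so $v\otimes f\mapsto fv$ is a map of
$U'\otimes H$-modules. It is onto by Proposition \ref{gen}. Its kernel is
stable under all the $\partial/\partial B_{-a}$, as $\gamma_a\ne0$. A
non-zero kernel would therefore meet $L\otimes1$ non-trivially, which is
impossible.
\end{proof}

This proves part (ii) of Theorem \ref{main}.

\subsection{Factorization of the vertex operator}

Identify $\F_{(m)}$ with $V_{\Lambda_m}\otimes\C[H_-]$, and let
$\pi:\F_{(m)}\to V_{\Lambda_m}$ be the map that sets every $B_{-a}$ ($a>0$)
equal to zero. It is $U$-linear, since $[d,B_{-a}]=-aB_{-a}$. We {\em define}
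\[
\tPhi^*(u\otimes v)=\pi(u\wedge v)
\qquad\bigl(u\in V(z),\ v\in V_{\Lambda_{m-1}}\subset\F_{(m-1)}\bigr).
\]

\begin{lemma}\label{uniq}
The map $\tPhi^*$ is the only $U$-linear map
$V(z)\otimes V_{\Lambda_{m-1}}\to V_{\Lambda_m}$ that sends
$u_m\otimes v_{\Lambda_{m-1}}$ to $v_{\Lambda_m}$.
\end{lemma}

\begin{proof}
By construction $\tPhi^*$ is such a map. Let $\Phi$ be the difference of two
of them, and let the linear form $\phi$ be the coefficient of $v_{\Lambda_m}$
in $\Phi$. It vanishes on the image of every $F_i$. Formula (\ref{moveF})
holds with $\otimes$ in place of $\wedge$, and shows that $\phi$ is
determined by its values on the $u_k\otimes v_{\Lambda_{m-1}}$. These values
are zero: for $k=m$ by the normalization, and for $k\ne m$ because the $u_k$
have distinct weights for $U$. So the image of $\Phi$ is a submodule not
containing $v_{\Lambda_m}$, and $\Phi=0$.
\end{proof}

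The last step is the usual characterization of a bosonic vertex operator by
its commutators (cf.\ \cite{KR}).

\begin{prop}\label{fact}
$\Omega_j(w)=\tPhi^*_j(w)\otimes\Xi(w)$.
\end{prop}

\begin{proof}
For fixed $v$ and $f$, the series $\tPhi^*_j(w)v$ and $\Xi(w)f$ contain only
finitely many negative powers of $w$. (For the first, $u_{j-nb}\wedge v$ has
negative size when $b$ is large.) So the right hand side is defined. Let
$X(w)$ be the difference of the two sides. From (\ref{der}) and the
Heisenberg relations we get
\[
[B_a,X(w)]=w^aX(w)\qquad(a\ne0).
\]
By the definition of $\tPhi^*$, we have $\pi X(w)(v\otimes1)=0$. Hence, for
all $a_1,\ldots,a_r>0$,
\[
\pi B_{a_1}\cdots B_{a_r}X(w)(v\otimes1)
=w^{a_1+\cdots+a_r}\,\pi X(w)(v\otimes1)=0.
\]
The coefficients of $X(w)(v\otimes1)$ are thus polynomials in the $B_{-a}$
whose derivatives of all orders vanish at the origin. So
$X(w)(v\otimes1)=0$. The relation $X(w)B_{-a}=(B_{-a}-w^{-a})X(w)$ now gives
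$X(w)=0$.
\end{proof}

This proves part (iii), and completes the proof of Theorem \ref{main}.

\remark
The two point function that \cite{KMS} takes from \cite{DO} now follows from
the theorem. For $b\ge1$ we have $u_{2-nb}=(z^b-xz^{b-1})\tu_2$. So the
coefficient of $x^b$ in (\ref{power}), with $r=2$, yields
\[
u_{2-nb}\wedge u_{1+nb}\wedge\vac0=(q^2-1)\,q^{2b-2}\,\vac2.
\]
The coefficient of $\vac2$ in $\Omega_2(w_1)\Omega_1(w_2)\vac0$ is therefore
$(1-t)/(1-q^2t)$, where $t=w_2/w_1$. The vacuum coefficient of
$\Xi(w_1)\Xi(w_2)$ is $\exp(-\sum_{a>0}t^a/\gamma_a)$. Dividing, we find that
the two point function of $\tPhi^*_2(w_1)\tPhi^*_1(w_2)$ is
\[
\exp\Bigl(\sum_{a>0}\frac{q^{2na}(1-q^{2a})}{1-q^{2na}}\,\frac{t^a}{a}\Bigr).
\]
For $|q|<1$ this is the product
$\prod_{k\ge1}(1-q^{2nk+2}t)/(1-q^{2nk}t)$.

\end{document}
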